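\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,enumitem,geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfnt}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rxm}[thm]{Examples}

\newcommand{\dfn}[1]{{\bfseries\itshape #1\/}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\pr}[1]{\mathrm{pr}_{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\hp}{\mathrm{h}p}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\setlist[enumerate,2]{label={\normalfont\alph*.}}

\title{Elementary fibrations and natural transporters}
\author{Claude}
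\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Emmenegger, Pasquali and Rosolini proved that a fibration with finite products is elementary exactly when it has strict productive transporters and a certain family of arrows is locally epic. We show that the last requirement can be traded for naturality. When idempotents split in the fibres, a fibration is elementary if and only if it has strict transporters whose carriers and product maps are natural. In general, the only obstruction is one explicit idempotent for each object of the base.

We also show that, in the original characterisation, strictness of the product maps is redundant and only two subfamilies of the arrows need be locally epic. Counterexamples show that no clause can be removed from either of the new characterisations. Both extend to fibrations of $\infty$-categories.
\end{abstract}

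\section{Introduction}

In Lawvere's approach to logic, a theory is presented by a fibration. The base carries the sorts and the terms, and the fibres carry the predicates and the proofs. Equality is given by left adjoints to reindexing along diagonals~\cite{Law}, and a fibration with such adjoints, subject to Frobenius Reciprocity and the Beck--Chevalley Condition, is called elementary, see~\cite[3.4.1]{Jac}. The traditional description of equality is by rules instead: it is reflexive, equals can be substituted for equals, and pairs with equal components are equal. For faithful fibrations the two descriptions agree, see~\cite{EPR20}.

When a fibration distinguishes between proofs, as the groupoid model of type theory~\cite{HS} does, the three rules become arrows. Emmenegger, Pasquali and Rosolini~\cite{EPR22} call the first two a \emph{loop} and a \emph{carrier}; together these form a \emph{transporter}. We call the third a \emph{product map}. Their main theorem says that a fibration with finite products is elementary if and only if it has such arrows, the carriers and the product maps are strict (they compute as expected on reflexivity), and the arrows
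\[
\delta^Y_A\colon A(y,x)\longrightarrow A(y,x)\wedge I_X(x,x')
\]
which insert reflexivity are locally epic, for all sorts $Y,X$ and all predicates $A$. The last condition differs in kind from the others. It is a cancellation property, and it is the uniqueness half of the very universal property that one wants to establish. It cannot just be deleted, as the fibrations associated to weak factorisation systems show~\cite[Section~5]{EPR22}.

Our main result, Theorem~\ref{main}, improves that characterisation in two ways. First, the cancellation property can be replaced by naturality of the carriers and of the product maps, provided that certain idempotents split. In particular:
\begin{quote}
\emph{A fibration with finite products, in whose fibres idempotents split, is elementary if and only if it has loops, strict natural carriers and natural product maps.}
\end{quote}
The loops need not be functorial, they need not carry a composition or an inversion, and they need not be the equality of the fibration: the equality is constructed from them. Second, if one keeps the cancellation property, it is needed only when $Y$ is terminal or $A$ is terminal, and then the product maps need satisfy no equation at all. We prove that every remaining clause in the two characterisations is necessary. We then extend both to $\infty$-categories, where no higher coherence is required in the direction of the base.

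The main tool is a rigidity property, Proposition~\ref{rigid}. As soon as $X\times X$ has a strict transporter which commutes with vertical arrows, every natural endomorphism of the functor of loops on $X$ is invertible. Hence an arrow which fails to preserve reflexivity can be corrected.

The closest later work that we know of is by the same three authors. They have announced a refinement of their characterisation by means of groupoids in a fibration, and a proof that elementary fibrations are the coalgebras for a 2-comonad built from such groupoids~\cite{Ros,Emm}. We know those results only from the announcements, and do not use them. Our characterisation involves no groupoid structure, and it implies that, when idempotents split, the counit law of a coalgebra already forces a fibration to be elementary, see Remark~\ref{coalg}. In another direction, Nasu~\cite{Nas} characterises the elementary \emph{existential} fibrations by their virtual double categories of relations.

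Three known ideas enter the proofs. Obtaining an adjoint by splitting an idempotent is due to Par\'e, see~\cite[Exercise~IV.1.4]{Mac}. Correcting a map on proofs of equality by the inverse of its value at reflexivity is familiar from Hedberg's argument~\cite{Hed}. That proofs of equality in an elementary fibration form groupoids is shown by Helfer~\cite{Hel}. The difficulty here is to obtain inverses before the fibration is known to be elementary.

Section~\ref{prelim} fixes the notation. In Section~\ref{transp} we introduce natural transporters and prove the rigidity property. Section~\ref{elem} contains the characterisation theorem, and Section~\ref{indep} the counterexamples. Section~\ref{infty} deals with $\infty$-categories.

\section{Preliminaries}\label{prelim}

All categories are small with respect to a suitable universe. Until Section~\ref{infty}, $p\colon\cE\to\cB$ is a cloven \dfn{fibration with finite products}: the base and the fibres $\cE_X$ have chosen finite products, and the reindexing functors $f^*$ preserve finite products. Products in a fibre are written $\top_X$ and $A\wedge B$. As in~\cite{EPR22}, $\pr{i_1,\dots,i_k}$ stands for the list of projections $\langle\pr{i_1},\dots,\pr{i_k}\rangle$. Thus $\pr{1,1}\colon X\to X\times X$ is the diagonal, and $\pr{1,2,2}\colon Y\times X\to Y\times X\times X$ is the diagonal with parameter $Y$. Products are bracketed to the left.

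An arrow is \dfn{vertical} if it lies over an identity. Since $p$ is a fibration, an arrow $\varphi\colon A\to D$ is cocartesian as soon as every arrow out of $A$ over $p(\varphi)$ equals $\psi\varphi$ for a unique vertical $\psi$. The arrow $\varphi$ is \dfn{locally epic} if $\psi\varphi=\psi'\varphi$ and $p(\psi)=p(\psi')$ imply $\psi=\psi'$. Cocartesian arrows and split epis are locally epic, and locally epic arrows are closed under composition.

\begin{nota}
We compute with generalised elements. Given an object $U$ of $\cE$, the \emph{stage}, a \dfn{point} of $X$ is an arrow $x\colon pU\to X$. For $A$ over $X$, we write $A(x)$ for the set of arrows $U\to A$ over $x$. The unique point of $1$ is $*$. The universal properties give bijections
\[
(f^*A)(x)\cong A(fx),\qquad (A\wedge B)(x)\cong A(x)\times B(x),\qquad \top_X(x)\cong 1,
\]
natural in the stage, which we treat as identities. By the Yoneda Lemma, an arrow $A\to B$ over $f$ is the same as a family of functions $A(x)\to B(fx)$ natural in the stage. We call such a family an \dfn{operation}. Every expression built from arrows of $\cE$ by composing and pairing defines one. A vertical arrow is invertible exactly when all those functions are bijective.
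\end{nota}

\begin{rxm}\label{ex-fib}
(a) Let $\cB$ have finite products and let $H\colon\cB\to\Ab$ be any functor. The fibration $p_H$ has the $H(X)$-sets as objects over $X$, and the functions which are equivariant along $H(f)$ as arrows over $f$. Reindexing is restriction of the action, so $p_H$ has finite products. The functor $H$ need not preserve products.

\smallskip\noindent
(b) Let $\mathcal C$ have finite limits. The actions of the groupoids internal to $\mathcal C$, with the equivariant maps, form a fibration with finite products over the category of internal groupoids.
\end{rxm}

\section{Natural transporters}\label{transp}

We begin with the notions introduced in~\cite[Section~3]{EPR22}, written with elements.

\begin{dfnt}
A \dfn{loop} on $X$ is an object $I_X$ over $X\times X$ with an arrow $\partial_X\colon\top_X\to I_X$ over $\pr{1,1}$. We write $r_x\in I_X(x,x)$ for its value at a point $x$.

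A \dfn{carrier} at an object $A$ over $X$ is an arrow $t_A\colon\pr1^*A\wedge I_X\to A$ over $\pr2$, that is, an operation
\[
a\in A(x),\ e\in I_X(x,x')\quad\longmapsto\quad t_A(a,e)\in A(x').
\]
It is \dfn{strict} if $t_A(a,r_x)=a$. A \dfn{(strict) transporter} on $X$ is a loop with a (strict) carrier at every $A$ over $X$. The fibration \dfn{has (strict) transporters} if one is given on every object.

Given loops on $Y$ and $X$, let $I_Y\boxtimes I_X=\pr{1,3}^*I_Y\wedge\pr{2,4}^*I_X$, an object over $(Y\times X)\times(Y\times X)$. A choice of loops on all objects is \dfn{productive} if for all $Y,X$ there is a vertical arrow
\[
\chi_{Y,X}\colon I_Y\boxtimes I_X\to I_{Y\times X},
\]
which we call a \dfn{product map}. It is \dfn{strictly productive} if moreover $\chi_{Y,X}(r_y,r_x)=r_{(y,x)}$.
\end{dfnt}

\begin{nota}
For a loop on $X$ and $A$ over $Y\times X$, let
\[
\delta^Y_A\colon A\to\pr{1,2}^*A\wedge\pr{2,3}^*I_X
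\]
be the arrow over $\pr{1,2,2}$ which sends $a\in A(y,x)$ to $(a,r_x)$. For $A$ over $X$ the same formula defines $\delta_A\colon A\to\pr1^*A\wedge I_X$. Up to isomorphism, this is the case $Y=1$, and $\delta_{\top}$ is $\partial_X$.

To say that $\delta^Y_A$ is locally epic is to say that an equation between operations in $a\in A(y,x)$ and $e\in I_X(x,x')$ holds as soon as it holds for $x'=x$ and $e=r_x$. We then say that it holds \dfn{by induction on $e$}. Note that the other variable $a$ may not depend on $x'$.
\end{nota}

\begin{dfnt}
Suppose that $p$ has transporters, and that for every $f\colon X\to X'$ an arrow $I_f\colon I_X\to I_{X'}$ over $f\times f$ is given. The \dfn{carriers are natural} if
\begin{equation}\label{natt}
\varphi\,t_A(a,e)=t_B(\varphi a,I_fe)
\end{equation}
for every $f$ and every $\varphi\colon A\to B$ over $f$. \dfn{Product maps are natural} if
\begin{equation}\label{natchi}
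I_{g\times f}\,\chi_{Y,X}(d,e)=\chi_{Y',X'}(I_gd,I_fe)
\end{equation}
for all $g\colon Y\to Y'$ and $f\colon X\to X'$. A single transporter is \dfn{vertically natural} if $\varphi\,t_A(a,e)=t_B(\varphi a,e)$ for every vertical $\varphi\colon A\to B$.
\end{dfnt}

We do not ask that $I_f$ be functorial in $f$, nor that it preserve $r$. Still, natural carriers are vertically natural, because \eqref{natt} for $\varphi=\id_B$ gives $t_B(b,e)=t_B(b,I_{\id}e)$. Vertical naturality for the two projections shows that $t_{A\wedge B}$ is computed componentwise.

\begin{rem}\label{canon}
Suppose that every object has a loop which is a cocartesian arrow. For every $f$ there is then a unique $I_f$ over $f\times f$ with $I_fr_x=r_{fx}$, and it is functorial in $f$. So we have vertical arrows
\[
\omega_{Y,X}=\langle I_{\pr1},I_{\pr2}\rangle\colon I_{Y\times X}\to I_Y\boxtimes I_X,
\]
natural in $Y$ and $X$, with $\omega(r_{(y,x)})=(r_y,r_x)$. If the arrows $\delta_A$ are locally epic, any strict carriers satisfy~\eqref{natt}, by induction on $e$. If the $\delta_A$ are cocartesian, strict carriers exist and are unique: they are the factorisations of $\id_A$ through $\delta_A$ over $\pr2$.
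\end{rem}

\begin{rxm}\label{ex-tr}
(a) Consider $p_H$. Let $Q_{Y,X}$ be the cokernel of $H(\pr{1,2,2})$, on which $H(Y\times X\times X)$ acts by translation. For $A$ over $Y\times X$, the arrow
\begin{equation}\label{induced}
A\to\pr{1,2}^*A\wedge Q_{Y,X},\qquad a\mapsto(a,0)
\end{equation}
is cocartesian. Indeed, $H(Y\times X\times X)$ is the direct sum of the image of $H(\pr{1,2,2})$ and the kernel $N$ of $H(\pr{1,2})$. The group $N$ maps isomorphically onto $Q_{Y,X}$ and acts trivially on $\pr{1,2}^*A$. Hence an arrow $\varphi\colon A\to B$ over $\pr{1,2,2}$ has the unique equivariant extension $(a,[n])\mapsto n\cdot\varphi(a)$, for $n\in N$.

Let $I_X$ be the cokernel of $H(\pr{1,1})$, with the loop given by $0$, and let
\[
c_{Y,X}\colon Q_{Y,X}\to I_X
\]
be induced by $H(\pr{2,3})$. Then $\delta^Y_A$ is \eqref{induced} followed by $\id\times c_{Y,X}$. As $c_{1,X}$ is bijective, all $\delta_A$ are cocartesian. So $p_H$ has strict transporters with natural carriers, by Remark~\ref{canon}.

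\smallskip\noindent
(b) In Example~\ref{ex-fib}(b), let $I_X$ be the object of arrows of the groupoid $X$, with the action $(g,g')\cdot e=g'eg^{-1}$ and the loop given by the identities. The action on $A$ is a strict carrier. Let $I_f$ be the arrow part of the functor $f$. Then \eqref{natt} is the definition of an equivariant map, and the evident isomorphisms $I_Y\boxtimes I_X\cong I_{Y\times X}$ are natural product maps.
\end{rxm}

\begin{nota}\label{omega}
The \dfn{functor of loops} $\Omega_X\colon\cE_{X\times X}\to\Set$ sends $B$ to the set of arrows $b\colon\top_X\to B$ over $\pr{1,1}$. We write $b_x\in B(x,x)$ for the value of $b$ at $x$. A loop is cocartesian exactly when it is a universal element of $\Omega_X$.

Given a transporter on $X\times X$, define objects $J$ and $J'$ over $X\times X$ by reindexing:
\[
J(x,x')=I_{X\times X}\bigl((x,x),(x,x')\bigr),\qquad
J'(x,x')=I_{X\times X}\bigl((x,x'),(x,x)\bigr).
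\]
Let $\rho\in\Omega_X(J)$ and $\rho'\in\Omega_X(J')$ both have value $r_{(x,x)}$ at $x$. For $b\in\Omega_X(B)$, let $b^\sharp\colon J\to B$ be the vertical arrow $b^\sharp(l)=t_B(b_x,l)$. Finally put
\[
\nu_X=\rho^\sharp\colon J\to J.
\]
\end{nota}

In the next three statements we assume that $X\times X$ has a strict, vertically natural transporter.

\begin{lem}\label{idem}
The arrow $\nu_X$ is idempotent. It splits in $\cE_{X\times X}$ if and only if there is a cocartesian loop on $X$, and then it splits through the codomain of that loop.
\end{lem}

\begin{proof}
Strictness gives $b^\sharp\rho=b$, and vertical naturality gives $(\varphi b)^\sharp=\varphi b^\sharp$ for vertical $\varphi$. Hence $b^\sharp\nu_X=(b^\sharp\rho)^\sharp=b^\sharp$; in particular $\nu_X$ is idempotent. Also $(h\rho)^\sharp=h\nu_X$ for every vertical $h\colon J\to B$. So $b\mapsto b^\sharp$ is a natural bijection
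\[
\Omega_X(B)\cong\{h\in\cE_{X\times X}(J,B)\mid h\nu_X=h\}.
\]
An object represents the right-hand side exactly when it is a coequaliser of $\nu_X$ and $\id_J$, that is, a splitting of $\nu_X$.
\end{proof}

\begin{prp}\label{rigid}
Every natural transformation $\theta\colon\Omega_X\to\Omega_X$ is invertible. In particular, if $\top_X\to K$ is a cocartesian loop, every vertical endomorphism of $K$ is invertible.
\end{prp}

\begin{proof}
Put $v=\theta(\rho)$ and $w=\theta(\rho')$. For $b\in\Omega_X(B)$ we have $\theta(b)=\theta(b^\sharp\rho)=b^\sharp v$, that is,
\[
\theta(b)_x=t_B(b_x,v_x).
\]
Define $\theta'(b)_x=t_B(b_x,w_x)$. By vertical naturality, $\theta'$ is a natural endomorphism of $\Omega_X$.

Fix $b$, and let $C$ be the object over $X\times X$ with $C(x,x')=B(x,x)$. Consider the vertical arrows $\Phi,\Psi\colon J\wedge J'\to C$ given by
\[
\Phi(l,l')=t_B\bigl(t_B(b_x,l),l'\bigr),\qquad\Psi(l,l')=b_x.
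\]
By strictness $\Phi\langle\rho,\rho'\rangle=\Psi\langle\rho,\rho'\rangle$. Naturality of $\theta$ for the projections gives $\theta\langle\rho,\rho'\rangle=\langle v,w\rangle$. Naturality for $\Phi$ and $\Psi$ then gives
\[
\Phi\langle v,w\rangle=\theta\bigl(\Phi\langle\rho,\rho'\rangle\bigr)
=\theta\bigl(\Psi\langle\rho,\rho'\rangle\bigr)=\Psi\langle v,w\rangle.
\]
This says that $\theta'\theta(b)=b$. So every element of the monoid of natural endomorphisms of $\Omega_X$ has a left inverse, and that monoid is a group. The last assertion follows by the Yoneda Lemma.
\end{proof}

We also need a version for families of endomorphisms.

\begin{lem}\label{group}
Let $\kappa\colon\top_X\to K$ be a loop for which $\delta_A$ is cocartesian for every $A$ over $X$. Let $N$ be over $X$ and let $g\colon\pr1^*N\wedge K\to K$ be vertical. Then $g(n,-)\colon K(x,x')\to K(x,x')$ is bijective for all points $x,x'$ and all $n\in N(x)$.
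\end{lem}

\begin{proof}
As $\kappa$ is cocartesian, there are vertical $j\colon K\to J$ and $j'\colon K\to J'$ with $j\kappa=\rho$ and $j'\kappa=\rho'$. Let $C(x,x')=K(x,x)$, and define a vertical arrow $C\wedge K\to K$ by
\[
u\cdot k=t_K(u,jk),\qquad u\in K(x,x),\ k\in K(x,x').
\]
Strictness gives $u\cdot\kappa_x=u$. By induction on $k$ we obtain
\begin{gather*}
\kappa_x\cdot k=k,\qquad (u\cdot u')\cdot k=u\cdot(u'\cdot k),\qquad g(n,k)=g(n,\kappa_x)\cdot k,\\
t_K(k,j'k)=\kappa_x,\qquad t_C(u,j'k)=u.
\end{gather*}
So $K(x,x)$ is a monoid acting on $K(x,x')$, and $g(n,-)$ is the action of one of its elements. Vertical naturality for $C\wedge K\to K$ gives, for $h,k\in K(x,x')$,
\[
t_K(u\cdot h,j'k)=t_C(u,j'k)\cdot t_K(h,j'k)=u\cdot t_K(h,j'k).
\]
For $x'=x$, $h=\kappa_x$ and $k=u$ this reads $\kappa_x=u\cdot t_K(\kappa_x,j'u)$. Thus every element of the monoid has a right inverse, and the monoid is a group.
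\end{proof}

The last result of the section derives the universal property of all the arrows $\delta^Y_A$ from cancellation for just one of them.

\begin{prp}\label{crit}
Suppose that $p$ has strict transporters with natural carriers. Fix $Y$ and $X$, put $W=Y\times X\times X$, and let $\kappa\colon\top_X\to K$ be any loop on $X$. Assume that
\begin{enumerate}
\item the arrow $\delta^Y_\top$ of the loop $\kappa$ is locally epic;
\item there is an operation sending a point $y$ of $Y$ and $k\in K(x,x')$ to
\[
j(y,k)\in I_W\bigl((y,x,x),(y,x,x')\bigr),\qquad\text{with}\quad j(y,\kappa_x)=r_{(y,x,x)}.
\]
\end{enumerate}
Then the arrow $\delta^Y_A$ of the loop $\kappa$ is cocartesian for every $A$ over $Y\times X$.
\end{prp}

\begin{proof}
For $B$ over $W$, $b\in B(y,x,x)$ and $k\in K(x,x')$, put
\[
\tau_B(b,k)=t_B\bigl(b,j(y,k)\bigr)\in B(y,x,x').
\]
Then $\tau_B(b,\kappa_x)=b$, and $\tau$ commutes with vertical arrows. By (i), we may use induction on $k$ in equations whose only other variables are the points. This gives
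\[
\tau_{\pr{2,3}^*K}(\kappa_x,k)=k,\qquad I_{\pr{1,2}}\,j(y,k)=I_{\pr{1,2}}\,r_{(y,x,x)}.
\]
From the second equation, and \eqref{natt} for the cartesian arrow $\pr{1,2}^*A\to A$, we get
\[
\tau_{\pr{1,2}^*A}(a,k)=t_A\bigl(a,I_{\pr{1,2}}j(y,k)\bigr)
=t_A\bigl(a,I_{\pr{1,2}}r_{(y,x,x)}\bigr)
=t_{\pr{1,2}^*A}(a,r_{(y,x,x)})=a.
\]
So $\tau_D((a,\kappa_x),k)=(a,k)$ for $D=\pr{1,2}^*A\wedge\pr{2,3}^*K$.

Let $\varphi\colon A\to B$ be over $\pr{1,2,2}$. A vertical $\psi\colon D\to B$ with $\psi\delta^Y_A=\varphi$ must satisfy
\[
\psi(a,k)=\psi\,\tau_D\bigl((a,\kappa_x),k\bigr)=\tau_B(\varphi a,k).
\]
Conversely, the right-hand side defines such a $\psi$, since $\tau_B(\varphi a,\kappa_x)=\varphi a$.
\end{proof}

\section{Elementary fibrations}\label{elem}

\begin{dfnt}\label{def-el}
A fibration with finite products is \dfn{elementary} if each reindexing functor along $\pr{1,2,2}\colon Y\times X\to Y\times X\times X$ has a left adjoint $\exists_{Y,X}$, and the canonical arrows
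\[
\exists_{Y,X}(\pr{1,2,2}^*B\wedge A)\to B\wedge\exists_{Y,X}A,\qquad
\exists_{Y,X}(f\times X)^*A'\to(f\times X\times X)^*\exists_{Z,X}A'
\]
are invertible for all $A,A',B$ and all $f\colon Y\to Z$. These two requirements are Frobenius Reciprocity and the Beck--Chevalley Condition.
\end{dfnt}

The following is part of~\cite[Theorem~4.8]{EPR22}. We shall use only the equivalence of its first two conditions.

\begin{thm}[Emmenegger--Pasquali--Rosolini]\label{epr}
For a fibration $p$ with finite products, the following are equivalent:
\begin{enumerate}
\item $p$ is elementary.
\item There is a choice of loops for which all $\delta^Y_A$ are cocartesian.
\item $p$ has strict transporters whose loops are strictly productive, and all $\delta^Y_A$ are locally epic.
\end{enumerate}
\end{thm}

Cocartesian loops are unique up to isomorphism. So in an elementary fibration condition (ii) holds for every choice of cocartesian loops. We can now state the main result.

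\begin{thm}\label{main}
For a fibration $p$ with finite products, the following are equivalent:
\begin{enumerate}
\item $p$ is elementary.
\item $p$ has transporters such that
\begin{enumerate}
\item the carriers are strict;
\item there are product maps;
\item $\delta_A$ is locally epic for every $X$ and every $A$ over $X$;
\item $\delta^Y_{\top}$ is locally epic for every $Y$ and $X$, where $\top=\top_{Y\times X}$.
\end{enumerate}
\item $p$ has transporters and arrows $I_f$ such that
\begin{enumerate}
\item the carriers are strict;
\item there are product maps;
\item the carriers are natural;
\item the product maps are natural;
\item $\nu_X$ is a split idempotent for every $X$.
\end{enumerate}
\end{enumerate}
In case {\normalfont(ii)} the given loops are cocartesian. In case {\normalfont(iii)} cocartesian loops are obtained by splitting the idempotents $\nu_X$.
\end{thm}

\begin{proof}
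(i)$\Rightarrow$(iii)
Choose loops as in Theorem~\ref{epr}(ii). Remark~\ref{canon} provides the arrows $I_f$ and strict natural carriers. The arrow $\omega_{Y,X}\partial_{Y\times X}$ has value $(r_y,r_x)$. Up to isomorphisms permuting the factors, it is therefore the composite of the arrow $\delta^Y_\top$ of the loop on $X$ and the arrow $\delta^{X\times X}_{\pr{1,2}^*I_X}$ of the loop on $Y$. So it is cocartesian. Since $\partial_{Y\times X}$ is cocartesian as well, $\omega_{Y,X}$ is invertible. The inverses are natural product maps. Clause e.\ holds by Lemma~\ref{idem}.

\medskip\noindent
(iii)$\Rightarrow$(ii)
By Lemma~\ref{idem} every $X$ has a cocartesian loop $\kappa\colon\top_X\to K_X$. We verify (ii) for these loops. We write $K_f$ and $\omega$ for the arrows that Remark~\ref{canon} associates to them, and keep $I$, $r$, $t$, $\chi$ for the structure given in (iii).

Both hypotheses of Proposition~\ref{crit} hold for $Y=1$, because $\kappa$ is cocartesian. So the arrows $\delta_A$ of the loops $\kappa$ are cocartesian. This gives (ii)c.\ and, by Remark~\ref{canon}, strict carriers for these loops.

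For every $X$, let $q\colon K_X\to I_X$ be the vertical arrow with $q\kappa_x=r_x$. Fix $Y$ and $X$, and write $Z=Y\times X$ and $z=(y,x)$. For $d\in K_Y(y,y')$ and $k\in K_X(x,x')$, put
\[
\tilde\chi(d,k)=t_{K_Z}\Bigl(\kappa_z,\ \chi_{Z,Z}\bigl(r_z,\ \chi_{Y,X}(qd,qk)\bigr)\Bigr).
\]
This is a vertical arrow $K_Y\boxtimes K_X\to K_Z$, so (ii)b.\ holds.

We claim that $\omega\tilde\chi$ is invertible. Let $Z'=1\times X$ and $f={!}\times\id_X\colon Z\to Z'$. Applying \eqref{natt} to the arrow $K_f$, which lies over $f\times f$, and then \eqref{natchi} twice, we find
\[
K_f\,\tilde\chi(d,k)=t_{K_{Z'}}\Bigl(\kappa_{(*,x)},\ \chi_{Z',Z'}\bigl(I_fr_z,\ \chi_{1,X}(I_!\,qd,\,I_{\id}\,qk)\bigr)\Bigr).
\]
Moreover $I_!\,qd=I_!\,r_y$ in $I_1(*,*)$, by induction on $d$. Let $N$ be the object over $X$ with
\[
N(x)=I_{Z'}\bigl((*,x),(*,x)\bigr)\times I_1(*,*).
\]
Writing $\pr2'\colon Z'\to X$ for the projection, define a vertical $g\colon\pr1^*N\wedge K_X\to K_X$ by
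\[
g\bigl((n_1,n_2),k\bigr)=K_{\pr2'}\,t_{K_{Z'}}\Bigl(\kappa_{(*,x)},\ \chi_{Z',Z'}\bigl(n_1,\ \chi_{1,X}(n_2,I_{\id}\,qk)\bigr)\Bigr).
\]
Since $K_{\pr2}=K_{\pr2'}K_f$, the second component of $\omega\tilde\chi(d,k)$ is $g((I_fr_z,I_!r_y),k)$. Once the four points are fixed, this does not depend on $d$, and it is a bijective function of $k$ by Lemma~\ref{group}. The same argument with $\id_Y\times{!}$ in place of $f$ shows that the first component is a bijective function of $d$ alone. The claim follows, and so $\omega$ is a split epi.

Let $\pi\colon K_Y\boxtimes K_X\to\pr{2,3}^*K_X$ be the arrow $(d,k)\mapsto k$ over $(y,x,y',x')\mapsto(y,x,x')$. It has the section $k\mapsto(\kappa_y,k)$. Up to isomorphism, $\delta^Y_\top$ is the cocartesian loop on $Z$ followed by the split epi $\pi\omega$. Hence it is locally epic, which is (ii)d.

\medskip\noindent
(ii)$\Rightarrow$(i)
By a.\ and c., the transporters are vertically natural: both sides of the required equation have value $\varphi a$ at $e=r_x$. So Proposition~\ref{rigid} applies to every object.

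We show first that $\partial_X$ is cocartesian. Let $s\colon I_X\to J$ be the vertical arrow $s(e)=\chi_{X,X}(r_x,e)$. The assignment
\[
\theta(b)=b^\sharp s\,\partial_X
\]
is a natural endomorphism of $\Omega_X$, hence it is invertible. In particular every element of $\Omega_X(B)$ is $\partial_X$ followed by a vertical arrow. That arrow is unique by c.\ for $A=\top_X$.

Now Remark~\ref{canon} provides arrows $I_f$ and $\omega$, and shows that the carriers are natural. The vertical endomorphism $\chi_{Y,X}\omega_{Y,X}$ of $I_{Y\times X}$ is invertible by Proposition~\ref{rigid}. Put
\[
\chi'_{Y,X}=(\chi_{Y,X}\omega_{Y,X})^{-1}\chi_{Y,X}.
\]
Then $\chi'(r_y,r_x)=\chi'\omega(r_{(y,x)})=r_{(y,x)}$. By d., Proposition~\ref{crit} applies to the loop $\partial_X$ and every $Y$, with
\[
j(y,e)=\chi'_{Y\times X,X}(r_{(y,x)},e).
\]
So all $\delta^Y_A$ are cocartesian, and $p$ is elementary by Theorem~\ref{epr}.
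\end{proof}

By Lemma~\ref{idem}, clause (iii)e.\ is automatic when idempotents split in the fibres, for instance when the fibres have equalisers.

\begin{cor}\label{cauchy}
Let $p$ be a fibration with finite products in whose fibres idempotents split. Then $p$ is elementary if and only if it has strict transporters with natural carriers and natural product maps.
\end{cor}

\begin{rxm}\label{ex-el}
(a) By Example~\ref{ex-tr}(a) and Theorem~\ref{epr}, $p_H$ is elementary if and only if all $c_{Y,X}$ are bijective. This is the case when $H$ preserves finite products.

\smallskip\noindent
(b) The fibres in Example~\ref{ex-fib}(b) have equalisers. So the structure listed in Example~\ref{ex-tr}(b) makes the fibration elementary, with nothing further to check. Compare the verification of the cancellation property for split isofibrations in~\cite[Section~5]{EPR22}.
\end{rxm}

A \dfn{morphism} of fibrations with finite products is a commutative square of functors which preserve finite products, the upper one preserving cartesian arrows too. It need not preserve cocartesian arrows, nor locally epic ones. But it does preserve equations, and this has the following consequence.

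\begin{cor}\label{retract}
Let $S\colon p\to p'$ and $R\colon p'\to p$ be morphisms of fibrations with finite products such that $RS$ is isomorphic to the identity. If $p'$ is elementary and idempotents split in the fibres of $p$, then $p$ is elementary.
\end{cor}

\begin{proof}
Give $p'$ the structure constructed in the proof of (i)$\Rightarrow$(iii). Using the isomorphism $RS\cong\mathrm{Id}$ and the comparison isomorphisms for products, put
\[
I_X=R(I_{SX}),\qquad\partial_X=R(\partial_{SX}),\qquad I_f=R(I_{Sf}),\qquad t_A=R(t_{SA}).
\]
Strictness and \eqref{natt} are the images under $R$ of the same equations in $p'$. The arrow $\langle I_{\pr1},I_{\pr2}\rangle\colon I_{Y\times X}\to I_Y\boxtimes I_X$ is natural in $Y$ and $X$. It is isomorphic to $R(\omega_{SY,SX})$, hence invertible. The inverses are natural product maps, and Corollary~\ref{cauchy} applies.
\end{proof}

\begin{rem}\label{coalg}
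Consider a 2-comonad on fibrations with finite products whose coalgebras are the elementary fibrations, as announced in~\cite{Ros,Emm}. Its cofree coalgebras are elementary. So, when idempotents split in the fibres of $p$, any section of the counit at $p$ already makes $p$ elementary, whether or not it is coassociative.
\end{rem}

\section{Non-elementary fibrations with transporters}\label{indep}

One may hope to go further: to remove strictness from the carriers as we did for the product maps, to dispense with the product maps, or to drop the hypothesis on idempotents from Corollary~\ref{cauchy}. None of this is possible.

\begin{prp}\label{sharp}
For each clause of condition {\normalfont(ii)} or {\normalfont(iii)} in Theorem~\ref{main}, there is a non-elementary fibration with transporters which satisfies the other clauses of that condition. Here {\normalfont(iii)d.}\ is omitted whenever {\normalfont(iii)b.}\ is. Moreover, in {\normalfont(iii)c.}\ it is not enough to require \eqref{natt} only for vertical arrows, or only for cartesian arrows.
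\end{prp}

\begin{proof}
In the first three examples we take $I_X=\top_{X\times X}$. Then $\partial_X$, $I_f$ and $\chi$ exist uniquely and $\nu_X$ is an identity, so clauses b., (iii)d.\ and (iii)e.\ hold. In the first two the fibres have zero objects, so $\Omega_X$ is constantly a singleton and these loops are cocartesian.

\medskip\noindent
\emph{Clause a.}
Let $\cB=\Set$. An object over $X$ is an abelian group $G$ with a family of subgroups $(G_x)_{x\in X}$. An arrow over $f$ is a homomorphism $\varphi\colon G\to G'$ with $\varphi(G_x)\subseteq G'_{fx}$. This is a fibration with finite products. The zero homomorphisms are natural carriers. Every $\delta^Y_A$ is bijective on the underlying groups, so it is locally epic. But a strict carrier would be the identity of $G$, which forces $G_x\subseteq G_{x'}$ for all $x,x'$. So not every object has a strict carrier for the cocartesian loops, and the fibration is not elementary.

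\medskip\noindent
\emph{Clause {\normalfont(ii)c.}, and naturality for cartesian arrows.}
Take the fibration of set-indexed families of abelian groups. Let the component of $t_A$ at $(x,x')$ be the identity if $x=x'$, and zero otherwise. These carriers are strict and vertically natural. Each $\delta^Y_\top$ is locally epic, as its codomain is initial in its fibre. But the constant family $\mathbb Z$ on a set with two elements has a second strict carrier, all of whose components are identities. So the corresponding $\delta_A$ is not cocartesian, and the fibration is not elementary.

\medskip\noindent
\emph{Naturality for vertical arrows.}
Let $\cB$ be the opposite of the category of finite sets, and take its simple fibration~\cite[1.3]{Jac}. An object over $X$ is a pair $(X,A)$ of finite sets. An arrow $(X,A)\to(X',A')$ is a pair of functions $X'\to X$ and $A'\to X+A$. It is cartesian when the second function maps $A'$ bijectively onto $A$. Products are given by sums, and $\top_X=(X,\emptyset)$. The inclusions $A\to X+X+A$ give strict carriers which satisfy \eqref{natt} for cartesian arrows.

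For a singleton $X$, the functor $\Omega_X$ is constantly a singleton. A cocartesian loop would thus have an initial object of the fibre over $X+X$ as its codomain. There is no such object, since every object of that fibre has at least two vertical arrows to $(X+X,\{0\})$.

\medskip\noindent
The next two examples are of the form $p_H$. By Example~\ref{ex-tr}(a) and Lemma~\ref{idem}, they satisfy a., (ii)c., (iii)c.\ and (iii)e.

\medskip\noindent
\emph{Clause b.}
Let $\cB$ be the category of non-empty finite sets, and let $H(X)$ be the $\mathbb F_2$-vector space with basis $X$. Projections are onto, so every $c_{Y,X}$ is onto, and every $\delta^Y_A$ is locally epic. But
\[
\dim Q_{Y,X}=|Y|\,(|X|^2-|X|),\qquad\dim I_X=|X|^2-|X|.
\]
So $p_H$ is not elementary, by Example~\ref{ex-el}(a).

\medskip\noindent
\emph{Clauses {\normalfont(ii)d.}\ and {\normalfont(iii)d.}}
Let $\cB$ be the product of $\Ab$ and the poset $\{0<1\}$. Put $H(V,1)=V$ and $H(V,0)=0$, with the evident action on arrows. If both $Y$ and $X$ have second component $1$, then $\omega_{Y,X}$ is invertible. Otherwise $I_{Y\times X}$ is terminal. In either case there is a product map, even a strict one. But for $Y=(0,0)$ and $X=(\mathbb Z,1)$ the map $c_{Y,X}$ is $0\to\mathbb Z$, so $p_H$ is not elementary.

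\medskip\noindent
\emph{Clause {\normalfont(iii)e.}}
Let $\cB$ be the category of finite abelian groups and $H$ the inclusion. Then $p_H$ is elementary, and $I_V$ has $|V|$ elements. Define a second structure on $p_H$ by
\[
I'_V=I_V\wedge I_V,\qquad r'_x=(r_x,r_x),\qquad t'_A\bigl(a,(e_1,e_2)\bigr)=t_A(a,e_1),
\]
with $I'_f$ and the product maps acting componentwise. It satisfies (iii)a.--d. It restricts to the full subfibration $p'$ on the finite $V$-sets whose cardinality is a perfect square, which is closed under finite products.

By Lemma~\ref{idem}, the idempotent $\nu_V$ of this second structure splits in $p_H$ through $I_V$. If $p'$ were elementary, the same lemma would split it in $p'$ too. Splittings are unique up to isomorphism, so $|V|$ would be a square. This fails for $V=\mathbb Z/2$.
\end{proof}

\section{Elementary fibrations of $\infty$-categories}\label{infty}

Let now $p\colon\cE\to\cB$ be a cartesian fibration of $\infty$-categories, in the sense of~\cite{Lur}. We assume that the base and the fibres have finite products and that reindexing preserves them. Definition~\ref{def-el} makes sense as it stands. We compare $p$ with an ordinary fibration.

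Let $\cB_0$ be the ordinary category whose objects are the finite lists of objects of $\cB$, and whose arrows are the formal lists of projections. It is the free $\infty$-category with finite products on the set of objects of $\cB$, see~\cite[\S5.3.6]{Lur}. So there is a product-preserving functor $\cB_0\to\cB$ which sends a list to its product. Restrict the functor $X\mapsto\cE_X$ which classifies $p$ to $\cB_0$, and take homotopy categories. The resulting pseudofunctor gives an ordinary fibration with finite products over $\cB_0$, which we denote by $\hp$. We use the same letter for a list and its product.

\begin{dfnt}
A transporter on $X$ in $\hp$ is \dfn{coherent} if its carriers, seen as vertical arrows, are the homotopy classes of the components of a natural transformation
\[
\pr1^*(-)\wedge I_X\longrightarrow\pr2^*(-)
\]
between functors of $\infty$-categories $\cE_X\to\cE_{X\times X}$.
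\end{dfnt}

Coherence concerns one object $X$ at a time. Strictness and the equations \eqref{natt} and \eqref{natchi} in $\hp$ assert only that certain homotopies exist, with no compatibility between them.

\begin{thm}\label{main-infty}
The following are equivalent:
\begin{enumerate}
\item $p$ is elementary.
\item $\hp$ is elementary and has coherent strict transporters.
\item $\hp$ satisfies condition {\normalfont(ii)} of Theorem~\ref{main}, and all the maps
\begin{equation}\label{maps}
\Map_{\cE_{X\times X}}(\pr1^*A\wedge I_X,B)\longrightarrow\Map_{\cE_X}(A,\pr{1,1}^*B)
\end{equation}
induced by the arrows $\delta_A$ are monomorphisms of spaces.
\end{enumerate}
If the fibres of $p$ are idempotent complete, these are also equivalent to:
\begin{enumerate}[start=4]
\item $\hp$ has coherent strict transporters with natural carriers and natural product maps.
\end{enumerate}
\end{thm}

\begin{proof}
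We begin with an observation. Given a loop on $X$, the arrows $\delta_A$ come from a natural transformation $\mathrm{Id}\to\pr{1,1}^*(\pr1^*(-)\wedge I_X)$. If the maps \eqref{maps} are equivalences, this is the unit of an adjunction. Transposing the equivalence $\mathrm{Id}\simeq\pr{1,1}^*\pr2^*$ then gives a coherent strict transporter on $X$.

\medskip\noindent
(i)$\Rightarrow$(iii) and (i)$\Rightarrow$(iv)
Adjunctions and equivalences pass to homotopy categories, so $\hp$ is elementary. Take as $I_X$ the value at $\top_X$ of the left adjoint to $\pr{1,1}^*$. By Frobenius Reciprocity, the maps \eqref{maps} are equivalences. These loops satisfy conditions (ii) and (iii) of Theorem~\ref{main} in $\hp$. Their strict carriers are unique, hence coherent by the observation.

\medskip\noindent
(iii)$\Rightarrow$(ii)
By Theorem~\ref{main}, $\hp$ is elementary and the given $\delta_A$ are cocartesian in $\hp$. So the monomorphisms \eqref{maps} are surjective on $\pi_0$, and therefore equivalences. The observation applies.

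\medskip\noindent
(iv)$\Rightarrow$(ii)
By Theorem~\ref{main} and Lemma~\ref{idem}, it is enough to find a cocartesian loop in $\hp$ on each $X$. Consider the functor $F(B)=\Map(\top_X,\pr{1,1}^*B)$ on $\cE_{X\times X}$, and the object $J$ of Notation~\ref{omega}. Reindexing the coherent carriers on $X\times X$ gives a natural transformation
\[
\pr1^*\pr{1,1}^*B\wedge J\to B.
\]
Hence $b\mapsto b^\sharp$ defines a natural transformation $F\to\Map(J,-)$, and $\rho$ gives one in the opposite direction. The composite $F(B)\to F(B)$ is composition with an endomorphism of $\pr{1,1}^*B$, which is homotopic to the identity by strictness. So the composite is a natural equivalence, and $F$ is a retract of a corepresentable functor. On an idempotent complete $\infty$-category such a retract is corepresentable~\cite[\S5.1.4]{Lur}. Therefore $\Omega_X=\pi_0F$ has a universal element.

\medskip\noindent
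(ii)$\Rightarrow$(i)
Fix objects $Y,X$ of $\cB$ and a cocartesian loop $\kappa\colon\top_X\to K$ in $\hp$. Put $W=Y\times X\times X$, and consider the functors of $\infty$-categories
\[
G=\pr{1,2,2}^*\colon\cE_W\to\cE_{Y\times X},\qquad
L_Y=\pr{1,2}^*(-)\wedge\pr{2,3}^*K\colon\cE_{Y\times X}\to\cE_W.
\]
Pairing the identity with $\kappa$ gives a natural transformation $\eta\colon\mathrm{Id}\to GL_Y$. By Theorem~\ref{epr}, it induces the unit of an adjunction between the homotopy categories.

Let $m\colon W\to W\times W$ be the arrow $(y,x,x')\mapsto((y,x,x),(y,x,x'))$. As $\delta^Y_\top$ is cocartesian in $\hp$, there is an arrow $j\colon\pr{2,3}^*K\to m^*I_W$ in $\cE_W$ which, in $\hp$, sends $\kappa_x$ to $r_{(y,x,x)}$. Reindex the coherent carriers on $W$ along $m$ and precompose with $j$. The result is a natural transformation $\varepsilon\colon L_YG\to\mathrm{Id}$.

By strictness, $G\varepsilon_B\circ\eta_{GB}$ is homotopic to the identity. So on homotopy categories $\varepsilon$ is the counit which corresponds to $\eta$, and $\varepsilon_{L_YA}\circ L_Y\eta_A$ is homotopic to the identity as well. Now $\eta$ and $\varepsilon$ induce maps
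\[
\Map(L_YA,B)\rightleftarrows\Map(A,GB).
\]
By naturality, their two composites are given by composition with the two arrows just considered. Hence they are equivalences, and $L_Y\dashv G$ with unit $\eta$.

The arrow in Frobenius Reciprocity is an equivalence because it is invertible in $\hp$. Finally, let $f\colon Y\to Z$ be any arrow of $\cB$. Since reindexing preserves products, there is an equivalence $(f\times X\times X)^*L_ZA\simeq L_Y(f\times X)^*A$. Under it, $(f\times X)^*\eta_A$ is again the pairing of the identity with $\kappa$, that is, the unit at $(f\times X)^*A$. So its transpose is an equivalence, which is the Beck--Chevalley Condition.
\end{proof}

\begin{rem}
Coherence cannot be omitted from (ii). For a finite set $X$, let $R(X)=\mathbb Z\oplus\mathbb Z^X[1]$ be the trivial square-zero extension of $\mathbb Z$ by $\mathbb Z^X$ in homological degree $1$. Let $\cE_X$ be the $\infty$-category of finitely generated free $R(X)$-modules, with extension of scalars as reindexing. Every reindexing functor is an equivalence on homotopy categories, so $\hp$ is elementary. A left adjoint to $\pr{1,1}^*$ would thus have invertible unit and counit, and $\pr{1,1}^*$ would be an equivalence. But on $\pi_1$ of the endomorphisms of the free module of rank one it induces the restriction $\mathbb Z^{X\times X}\to\mathbb Z^X$, which is not injective for $|X|\geq2$.
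\end{rem}

\end{document}
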